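\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}

\newcommand{\nt}{\mathbf{n}}
\newcommand{\ta}{\mathbf{t}}
\newcommand{\ut}{\mathbf{u}}
\newcommand{\vt}{\mathbf{v}}
\newcommand{\wt}{\mathbf{w}}
\newcommand{\yt}{\mathbf{y}}
\newcommand{\zt}{\mathbf{z}}
\newcommand{\et}{\mathbf{e}}
\newcommand{\gt}{\mathbf{g}}
\newcommand{\bt}{\mathbf{b}}
\newcommand{\ct}{\mathbf{c}}
\newcommand{\Ut}{\mathbf{U}}
\newcommand{\Vt}{\mathbf{V}}
\newcommand{\Pt}{\mathbf{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nG}{\nabla_\Gamma}
\newcommand{\dG}{\operatorname{div}_\Gamma}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

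\title{The Crouzeix-Raviart Surface Finite Element Method for Hibler's Sea-Ice Model: Convergence up to the First Singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The tangential Crouzeix-Raviart element was designed for sea-ice dynamics in climate models, but its error analysis has been confined to linear stationary problems. We analyze it for Hibler's coupled model on a closed surface, including the viscous-plastic stress, upwind transport of thickness and concentration, and the upper bound on the concentration. The model has a unique strong solution, which persists as long as its strain rate is bounded. On every compact part of this time interval the fully discrete method converges with order $1/2$. Velocity gradient, thickness and concentration converge uniformly with every order below $1/2$. As a consequence, the computed strain rates stay bounded under mesh refinement if and only if the exact solution has not yet become singular. An example on the sphere shows that singularities do form from smooth data and smooth forcing.
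\end{abstract}

\section{Introduction}
\subsection{Model problem and earlier work}
Most climate models describe sea ice by the viscous-plastic model of Hibler \cite{Hibler}. Its unknowns are the velocity $\ut$ and the pair $\ct=(H,A)$ of mean thickness and concentration. Let $\Gamma\subset\mathbb R^3$ be a compact, connected $C^\infty$ surface without boundary. With the ice density scaled to one, the equations are
\begin{equation}\label{eq:model}
\begin{aligned}
H\partial_t\ut-\dG\sigma&=\bt(x,t,\ct,\ut),\qquad \sigma=P(\ct)\,\Sigma(\eps(\ut)),\\
\partial_tH+\dG(H\ut)&=0,\\
\partial_tA+\dG(A\ut)&=-\psi,\qquad A\le1,\quad\psi\ge0,\quad\psi(1-A)=0 .
\end{aligned}
\end{equation}
Here $\ut$ is tangential, $\eps(\ut)$ is the strain rate, and the multiplier $\psi$ accounts for ridging. The ice strength is $P(\ct)=P^*H\exp(-C^*(1-A))$, and
\begin{equation}\label{eq:Sigma}
\begin{aligned}
\Sigma(\xi)&=\frac{2\mathsf e^{-2}\xi+(1-\mathsf e^{-2})(\tr\xi)\Pt}{2\Delta(\xi)}-\frac12\Pt,\\
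\Delta(\xi)^2&=\Delta_{\min}^2+2\mathsf e^{-2}|\xi|^2+(1-\mathsf e^{-2})(\tr\xi)^2,
\end{aligned}
\end{equation}
where $\Pt$ is the tangential projection, $P^*,C^*,\Delta_{\min}>0$ and $\mathsf e\ge1$. This is the form of the model used in \cite{MK}. We assume that $\bt$ is tangential and locally Lipschitz on $\Gamma\times[0,\infty)\times\mathbb R^2\times\mathbb R^3$, and that $\bt\cdot\ut\le C(1+|\ut|^2)$ for tangential $\ut$, locally uniformly in $(t,\ct)$. Wind stress, quadratic ocean drag, sea surface tilt and the Coriolis force are all admissible.

In the climate model ICON, system \eqref{eq:model} is discretized by a stabilized Crouzeix-Raviart element and an upwind scheme \cite{MK,MG}. Simulations show narrow bands of intense deformation, called linear kinematic features, which depend strongly on the mesh and on the discretization \cite{LKF}. This raises two questions. Does the method converge? And if the computed strain rates grow without bound under refinement, is the method responsible, or the model?

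For the surface element, error estimates were obtained by Mehlmann \cite{M} for the vector Laplacian and by Chowdhury and Mehlmann \cite{CM} for the Stokes problem. For sea ice, a stability bound with frozen $H$ and $A$ is derived in \cite{MK}, and convergence of a pseudo-time solver within one time step is proved in \cite{LR}. We know of no convergence proof for any discretization of the coupled model, even in the plane. Error estimates for a related scheme for the compressible Navier-Stokes equations \cite{GHMN} use the coercivity of the Newtonian stress, which the bounded stress \eqref{eq:Sigma} lacks.

On planar domains, local strong well-posedness was shown for variants with additional regularization in \cite{LTT,BDHH}, and for the stress \eqref{eq:Sigma} with hyperbolic transport by Brandt \cite{Brandt}. Global weak solutions of the momentum equation with given ice strength are constructed in \cite{DD,DGH,Schneider}. These works do not decide whether strong solutions with large data can break down.

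\subsection{Main contributions}
We describe the results informally. The time step $\tau$ is proportional to the mesh size $h$, and there is no smallness condition on the data.

\paragraph{Error estimates for the coupled model}
Problem \eqref{eq:model} has a unique strong solution on a maximal interval $[0,T^*)$. If $T^*<\infty$, then $\eps(\ut)$ is unbounded on this interval (Theorem~\ref{th:exist}). For every $T<T^*$ and $6<q<\infty$ we prove that the error is $O(h^{1/2})$ in $L^q$-based norms, and that
\[
\max_{t_n\le T}\Big(\|\ut(t_n)-\ut_h^n\|_{W^{1,\infty}}+\|\ct(t_n)-\ct_h^n\|_{L^\infty}\Big)\le Ch^{1/2-3/q},
\]
see Theorem~\ref{th:main}. The proof uses only the regularity provided by Theorem~\ref{th:exist}. In particular it allows for the kinks of $A$ produced by ridging. The order $1/2$ is that of the upwind scheme for linear transport on general meshes \cite{JP,Peterson}.

The main difficulty is that the stress saturates, so the momentum equation is uniformly parabolic only while the discrete strain rate is bounded pointwise. An energy estimate of order $1/2$ is far too weak to give such a bound. We obtain it from a discrete maximal regularity estimate for the surface element (Theorem~\ref{th:dmr}). Estimates of this kind are known for conforming discretizations of scalar equations \cite{LV,LS,BKL}, and they were used to control gradients in time discretizations of nonlinear problems in \cite{KuLL}. Our proof constructs an approximate inverse and needs no discrete Green's functions. A second difficulty is that the time derivative is multiplied by the discontinuous discrete thickness. We handle this term by improving the integrability of the error in three steps.

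\paragraph{Analysis of singularities}
The error estimate and the continuation criterion together give
\[
\limsup_{h\to0}\,\max_{t_n\le T}\|\eps_h(\ut_h^n)\|_{L^\infty}<\infty
\quad\Longleftrightarrow\quad T<T^*,
\]
see Theorem~\ref{th:detect}. Unbounded growth of the computed strain rate is therefore never an artifact of the method. Theorem~\ref{th:blowup} shows that $T^*<\infty$ occurs on the sphere, for every $\Delta_{\min}>0$, with smooth initial data and a smooth prescribed force.

\paragraph{Scope}
The constants depend on the solution and on $\Delta_{\min}$. We do not treat coasts, ice-free regions or thermodynamic sources, and we make no claim about convergence after $T^*$.

\subsection{Outline}
Sections~\ref{sec:2} and~\ref{sec:geo} collect notation and geometric estimates. Section~\ref{sec:fem} defines strong solutions and the discrete method. The error estimates are proved in Section~\ref{sec:error}, and singularities are studied in Section~\ref{sec:sing}. The appendix contains the linear parabolic estimates and the existence theory.

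\section{Surface, derivatives and norms}\label{sec:2}
\subsection{Tangential differential operators}
Let $\nt$ be the unit normal and $\Pt=\mathbf I-\nt\nt^T$. Vector and tensor fields on $\Gamma$ are tangential. We set $\nG\vt=\Pt\nabla\tilde\vt\Pt$, where $\tilde\vt$ is any extension, and $\eps(\vt)=\frac12(\nG\vt+\nG\vt^T)$. The covariant divergence is $\dG$. For $i=1,2,3$, $\nabla_i$ is the covariant derivative along the $i$-th column of $\Pt$.

Formula \eqref{eq:Sigma} is defined for all $3\times3$ matrices, and $\Sigma$ is bounded together with its first two derivatives. On symmetric tangential tensors, $\Sigma$ is the gradient of the convex function $\frac12(\Delta(\xi)-\tr\xi)$, and
\begin{equation}\label{eq:ell}
\Sigma'(\xi)\ge\mathsf e^{-2}\Delta_{\min}^2\,\Delta(\xi)^{-3}.
\end{equation}
A field $\bA$ of symmetric linear maps on such tensors is called \emph{$\kappa$-elliptic} if $\kappa\le\bA\le\kappa^{-1}$. We write $\bA:\nG\eps(\vt)$ for the part of $\dG(\bA\eps(\vt))$ in which $\bA$ is not differentiated.

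\subsection{Surface Sobolev spaces}
The norms of $L^q(\Gamma)$ and $W^{k,q}(\Gamma)$ are $\|\cdot\|_q$ and $\|\cdot\|_{k,q}$, the $L^2(\Gamma)$ product is $(\cdot,\cdot)$, and $q'$ is the conjugate exponent. Korn's inequality reads $\|\vt\|_{1,q}\le C(\|\eps(\vt)\|_q+\|\vt\|_2)$ for $2\le q<\infty$. For $\lambda\ge1$ we define
\[
\|\vt\|_{W^{1,q}_\lambda}=\|\nG\vt\|_q+\lambda^{1/2}\|\vt\|_q,\qquad
\|F\|_{W^{-1,q}_\lambda}=\sup_{\vt\neq0}\frac{F(\vt)}{\|\vt\|_{W_\lambda^{1,q'}}},
\]
and $\|\cdot\|_{1,q}$ is the case $\lambda=1$. For $2<q<\infty$ let $1/q^\#=1/2-1/q$. The embedding $W^{1,q'}\subset L^{q^\#}$ and H\"older's inequality give
\begin{equation}\label{eq:sob}
\|\vt\|_r\le C\lambda^{-(1/r-1/q^\#)}\|\vt\|_{W^{1,q'}_\lambda},\qquad q'\le r\le q^\#.
\end{equation}
The choice $1/r=1/q'-1/4$ yields
\begin{equation}\label{eq:mult}
\|g\vt\|_{q'}\le C\lambda^{-1/4}\|g\|_4\|\vt\|_{W_\lambda^{1,q'}}.
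\end{equation}
Hence, if $\kappa\le m\le\kappa^{-1}$ and $\|m\|_{1,4}\le L$, multiplication by $m^{\pm1}$ is bounded on $W^{-1,q}_\lambda$, with a bound independent of $L$ once $\lambda\ge\lambda_0(\kappa,L,q)$.

For an interval $I$ let $\bE_q(I)=W^{1,q}(I;L^q)\cap L^q(I;W^{2,q})$. If $q>4$, then $\vt\in\bE_q(0,T)$ and $\nG\vt$ are H\"older continuous, with exponent $1-4/q$ in space and half of it in time. For $\vt(0)=0$ the embedding constant is independent of $T\le1$. We also have
\begin{equation}\label{eq:timeinc}
\|\vt(t)-\vt(s)\|_{1,q}\le C|I|^{1/2-1/q}\|\vt\|_{\bE_q(I)},\qquad s,t\in\bar I .
\end{equation}
Indeed, by $\|\cdot\|_{1,q}^2\le C\|\cdot\|_q\|\cdot\|_{2,q}$, the means of $\vt$ over an interval $I'\subset I$ and over one of its halves differ in $W^{1,q}$ by at most $C|I'|^{1/2-1/q}\|\vt\|_{\bE_q(I)}$. One then sums over dyadic intervals.

\section{Geometry approximation}\label{sec:geo}
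\subsection{Approximation of the surface}
Let $\Gamma_h$ belong to a shape regular, quasi-uniform family of triangulated surfaces with vertices on $\Gamma$ and small mesh size $h$. The closest point map is assumed to be a bijection from $\Gamma_h$ to $\Gamma$, and we use it to identify functions on the two surfaces. It maps a flat triangle $K$ to $K^l$ and an edge $E$ to $E^l$. The projection onto the plane of $K$ is $\Pt_h$. Replacing $\Pt$ by $\Pt_h$ defines $\nabla_{\Gamma_h}$, $\eps_h$ and $\Sigma_h$.

An edge $E$ with midpoint $m_E$ belongs to two triangles $K^\pm$, with outer unit conormals $\nt_E^\pm$ and unit tangents $\ta_E^+=-\ta_E^-$. The corresponding vectors on $E^l$ satisfy $\nt_{E^l}^+=-\nt_{E^l}^-$ and $\ta^+_{E^l}=-\ta^-_{E^l}$. All constants may depend on $\Gamma$ and on the mesh family.

\subsection{Geometric approximation results}
The ratios of the area elements, and of the length elements, on the two surfaces are $1+O(h^2)$, and
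\begin{equation}\label{eq:geo}
|\Pt-\Pt_h|\le Ch,\qquad|\Pt\nt_E^\pm-\nt_{E^l}^\pm|+|\Pt\ta_E^\pm-\ta_{E^l}^\pm|\le Ch^2 ,
\end{equation}
see \cite[Lemma 3.1]{M} and \cite[Section 4.1]{CM}. If $\vt$ and $\wt$ are tangential to $K$, then $|\nt\cdot\vt|\le Ch|\vt|$. The product and chain rules therefore give
\begin{equation}\label{eq:lift}
\begin{aligned}
|\Pt\vt\cdot\Pt\wt-\vt\cdot\wt|&\le Ch^2|\vt||\wt|,\\
|\nG(\Pt\vt)-\nabla_{\Gamma_h}\vt|&\le Ch(|\vt|+|\nabla_{\Gamma_h}\vt|).
\end{aligned}
\end{equation}
\emph{In norms and products over $\Gamma$, a field $\vt$ tangential to $\Gamma_h$ always stands for $\Pt\vt$, and derivatives are taken elementwise.}

\section{The nonconforming finite element approximation on the surface}\label{sec:fem}
We first specify the solutions to be approximated, then the discrete space and the method.

\subsection{Strong solutions of the sea-ice model}
Let $\ut_0\in C^2(\Gamma)$ be tangential, and let $H_0>0$ and $0<A_0\le1$ be Lipschitz.

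\begin{definition}[Strong solution]
A strong solution on $[0,T]$ is a pair $(\ut,\ct)$ with these initial values and with $H,A>0$, which satisfies \eqref{eq:model} almost everywhere and, for all $q<\infty$,
\[
\ut\in\bE_q(0,T),\qquad\ct\in W^{1,q}(\Gamma\times(0,T))\cap L^\infty(0,T;W^{1,q}).
\]
\end{definition}
The multiplier $\psi$ is then bounded, since $\psi=-\dG\ut$ almost everywhere on $\{A=1\}$.

\begin{theorem}[Existence and continuation]\label{th:exist}
There is a maximal $T^*\in(0,\infty]$ such that \eqref{eq:model} has a strong solution on $[0,T]$ for every $T<T^*$. This solution is unique. If $T^*<\infty$, then $\sup_{t<T^*}\|\eps(\ut(t))\|_\infty=\infty$.
\end{theorem}
The proof is given in Appendix~\ref{app:exist}. The theorem is not used in Section~\ref{sec:error}.

\subsection{The Crouzeix-Raviart finite element space}
For a field that is tangential to each triangle, we define the jump of its components across $E$ by
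\[
[\vt]=([\vt]_n,[\vt]_t)=(\vt^+\cdot\nt_E^++\vt^-\cdot\nt_E^-,\ \vt^+\cdot\ta_E^++\vt^-\cdot\ta_E^-).
\]
The space $\Vt_h$ of \cite{MG,M} consists of those fields that are affine on each triangle and satisfy $[\vt](m_E)=0$ for all $E$. Let $|\vt|_{J,q}^q=\sum_Eh^{1-q}\|[\vt]\|^q_{L^q(E)}$ and $|\vt|_{J,\infty}=h^{-1}\max_E\|[\vt]\|_{L^\infty(E)}$. Since the jumps vanish at the midpoints, $|\vt|_{J,q}\le C\|\vt\|_{1,q}$ on $\Vt_h$. By \eqref{eq:geo},
\begin{equation}\label{eq:jump}
\Pt\vt^+-\Pt\vt^-=[\vt]_n\nt_{E^l}^++[\vt]_t\ta_{E^l}^++O(h^2)(|\vt^+|+|\vt^-|).
\end{equation}
The next lemma uses the averaging technique of \cite{Brenner}; compare also \cite{BDL}.

\begin{lemma}[Discrete Korn and Sobolev inequalities]\label{lem:korn}
For $\vt\in\Vt_h$,
\[
\|\vt\|_{1,2}\le C(\|\eps(\vt)\|_2+|\vt|_{J,2}+\|\vt\|_2).
\]
Moreover, for $2<q<\infty$ the inequalities \eqref{eq:sob}, $\|\vt\|_4\le C\|\vt\|_{1,2}$ and $\|\vt\|_\infty\le C\|\vt\|_{1,q}$ hold on $\Vt_h$.
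\end{lemma}
\begin{proof}
Let $\vt_c:\Gamma_h\to\mathbb R^3$ be the continuous piecewise affine function whose value at a vertex is the average of the values of $\Pt\vt|_K$ there. Put $\wt=\Pt\vt_c\in W^{1,\infty}(\Gamma)$. On $K$, the second derivatives of $\Pt\vt$ are bounded by $C(|\vt|+|\nabla_{\Gamma_h}\vt|)$. The difference between its Lagrange interpolant and $\vt_c$ is controlled by the jumps \eqref{eq:jump} around the vertices of $K$. Hence
\[
h^{-1}\|\vt-\wt\|_r+\|\vt-\wt\|_{1,r}\le C(|\vt|_{J,r}+h\|\vt\|_{1,r}),\qquad1\le r\le\infty.
\]
We apply Korn's inequality to $\wt$ and absorb $h\|\vt\|_{1,2}$. For the Sobolev inequalities we use those for $\wt$, the bound $\|\vt-\wt\|_r\le Ch\|\vt\|_{1,r}$ and an inverse estimate.
\end{proof}

\subsection{Fully discrete formulation}
Fix $c_0\in(0,1]$ and let $c_0h\le\tau\le h/c_0$. All constants may depend on $c_0$. We write $t_n=n\tau$, $I_n=[t_{n-1},t_n]$, $d_tv^n=(v^n-v^{n-1})/\tau$ and $\|v\|_{\ell^p(X)}^p=\sum_{n=1}^N\tau\|v^n\|_X^p$. The tracers $\ct_h^n=(H_h^n,A_h^n)$ are constant on each triangle. We start from the means of $\ct_0$ over the cells $K^l$ and from the interpolant $\ut_h^0=\Pi_h\ut_0$ of Section~\ref{sec:int}.

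\emph{Momentum step.} Find $\ut_h^n\in\Vt_h$ such that, for all $\vt\in\Vt_h$,
\begin{multline}\label{eq:mom}
\big((H_h^{n-1}+\tau\beta^{n-1})d_t\ut_h^n,\vt\big)_{\Gamma_h}
+\big(P(\ct_h^{n-1})\Sigma_h(\eps_h(\ut_h^n)),\eps_h(\vt)\big)_{\Gamma_h}\\
+s^n(\ut_h^n,\vt)-(\bt^{n-1},\vt)_{\Gamma_h}=0 .
\end{multline}
Here $\beta\ge0$ is a continuous function with the same arguments as $\bt$, and both are evaluated at $(x,t_{n-1},\ct_h^{n-1},\ut_h^{n-1})$. The term with $\beta$ allows for a semi-implicit ocean drag. The stabilization is
\[
s^n(\wt,\vt)=\sum_E\frac{\gamma_E^n}{|E|}\int_E[\wt]\cdot[\vt].
\]
For a fixed $\alpha>0$ we take either $\gamma_E^n=\alpha$ or $\gamma_E^n=\alpha(\zeta|_{K^+}+\zeta|_{K^-})$, with the viscosity $\zeta=P(\ct_h^{n-1})/(2\Delta(\eps_h(\ut_h^{n-1})))$.

\emph{Transport step.} Let $\Phi_{K,E}=|E|\,\ut_h^n|_K(m_E)\cdot\nt_E^K$. By the definition of $\Vt_h$, $\Phi_{K^+,E}=-\Phi_{K^-,E}$. For $c\in\{H,A\}$ solve
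\begin{equation}\label{eq:upw}
|K|\frac{\hat c_K-c_K^{n-1}}\tau+\sum_{E\subset\partial K}\Phi_{K,E}\,\hat c_{\mathrm{up}(E)}=0,
\end{equation}
where $\mathrm{up}(E)$ is the triangle that the flux leaves. Then set $H_h^n=\hat H$ and $A_h^n=\min(\hat A,1)$.

This is the method of \cite{MK,MG}, with an implicit upwind step and with the viscosity in the stabilization taken from the previous time level. It is uniquely solvable for all $n$. Indeed, \eqref{eq:mom} characterizes the minimizer of a strictly convex coercive functional. The matrix in \eqref{eq:upw} has nonpositive off-diagonal entries and positive column sums, so it is an M-matrix. In particular $H_h^n>0$ and $0<A_h^n\le1$.

\section{A priori error estimates}\label{sec:error}
Section~\ref{sec:int} provides interpolation and nonconformity estimates in $L^q$. They lead to the linear stability result of Section~\ref{sec:dmr}. In Section~\ref{sec:cons} we derive the error relations for the transport and momentum steps, and we combine them in Section~\ref{sec:main}.

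\subsection{Interpolation operator}\label{sec:int}
Following \cite{M}, let $\Pi_h\zt\in\Vt_h$ be the field whose components along $\nt_E^\pm$ and $\ta_E^\pm$ at $m_E$ are the means over $E$ of $\zt\cdot\nt_{E^l}^\pm$ and $\zt\cdot\ta_{E^l}^\pm$.

\begin{lemma}[Interpolation estimates]\label{lem:int}
For $1<q<\infty$ and $k=1,2$,
\[
h^{-1}\|\zt-\Pi_h\zt\|_q+\|\zt-\Pi_h\zt\|_{1,q}+|\Pi_h\zt|_{J,q}\le Ch^{k-1}\|\zt\|_{k,q}.
\]
For $q=\infty$ the left-hand side is at most $Ch^{1/2}\|\zt\|_{C^{1,1/2}}$.
\end{lemma}
\begin{proof}
Let $\zt_K:K\to\mathbb R^3$ be the affine function with the same edge means as $\zt$, and split
\[
\Pi_h\zt=(\Pi_h\zt-\Pt_h\zt_K)+\Pt_h(\zt_K-\zt)+\Pt_h\zt.
\]
Since $\zt\cdot\nt_E=\zt\cdot\Pt\nt_E$, and likewise for $\ta_E$, \eqref{eq:geo} shows that the first term is an affine field with midpoint values $O(h^2)|E|^{-1}\int_E|\zt|$. It is bounded by trace and inverse inequalities. The second term is bounded by the Bramble-Hilbert lemma, or by Taylor's formula if $q=\infty$. For the third term, \eqref{eq:geo} and \eqref{eq:lift} give $|\Pt\Pt_h\zt-\zt|+|[\Pt_h\zt]|\le Ch^2|\zt|$ and $|\nG(\Pt\Pt_h\zt-\zt)|\le Ch(|\zt|+|\nG\zt|)$.
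\end{proof}

\begin{lemma}[Nonconformity estimate]\label{lem:noncon}
Let $1<q<\infty$. For a symmetric tensor field $S\in W^{1,q}(\Gamma)$ and $\vt\in\Vt_h$,
\[
|(S,\eps(\vt))+(\dG S,\vt)|\le Ch\|S\|_{1,q}\|\vt\|_{1,q'}.
\]
\end{lemma}
\begin{proof}
By Green's formula the expression equals $\sum_E\int_{E^l}S\nt_{E^l}^+\cdot\mathbf j$ with $\mathbf j=\Pt\vt^+-\Pt\vt^-$. Let $W_E$ be the maximum of $|\vt|+|\nabla_{\Gamma_h}\vt|$ on $K^+\cup K^-$. As $[\vt]$ has mean zero on $E$, \eqref{eq:jump} gives $|\mathbf j|\le ChW_E$ and $|\int_{E^l}\mathbf j|\le Ch^3W_E$. We add and subtract the constant vector $\bar S\nt_E^+$, where $\bar S$ is the mean of $S$ over $K^+$. By the trace and Poincar\'e inequalities, each edge then contributes at most $ChW_E\int_{K^+}(|S|+|\nG S|)$. H\"older's inequality and an inverse estimate finish the proof.
\end{proof}

\subsection{Discrete maximal regularity}\label{sec:dmr}
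In this subsection $2\le p<\infty$ and $2<q<\infty$. We consider $\kappa$-elliptic fields $\bA^n$, functions $m^n$ and arbitrary weights $\gamma_E^n$ with
\begin{equation}\label{eq:coef}
\kappa\le m^n\le\kappa^{-1},\qquad\|m^n\|_{1,4}\le L,\qquad\kappa\le\gamma_E^n\le\kappa^{-1},
\end{equation}
and we set $a^n(\wt,\vt)=(\bA^n\eps(\wt),\eps(\vt))+s^n(\wt,\vt)$. The following lemma involves no spatial discretization and is proved in Appendix~\ref{app:lin}.

\begin{lemma}[Semidiscrete estimate]\label{lem:semi}
Assume in addition $\|\bA^n\|_{C^2}\le L$, and let $\lambda\ge\lambda_0(\kappa,L,p,q)$. For $\gt^1,\dots,\gt^N\in L^q$ there are $\zt^n\in W^{2,q}$ with $\zt^0=0$ and
\[
m^n(d_t+\lambda)\zt^n-\dG(\bA^n\eps(\zt^n))=\gt^n
\]
such that, with $C=C(\kappa,p,q)$,
\[
\|\zt\|_{\ell^p(W^{2,q})}\le C\|\gt\|_{\ell^p(L^q)},\qquad
\|\zt\|_{\ell^p(W_\lambda^{1,q})}\le C\|\gt\|_{\ell^p(W_\lambda^{-1,q})}.
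\]
\end{lemma}

\begin{theorem}[Discrete maximal regularity]\label{th:dmr}
There is $\eta=\eta(\kappa,p,q)>0$ with the following property. Let $\bA$ be continuous and $\kappa$-elliptic on $\Gamma\times[0,T]$, let $\bA^n=\bA(t_n)$, $t_N\le T$ and $q'\le r<q^\#$, and assume \eqref{eq:coef}. Let $\et^n\in\Vt_h$ with $\et^0=0$ satisfy
\begin{multline*}
|(m^nd_t\et^n,\vt)+a^n(\et^n,\vt)|\le(f_n+\eta\|\et^n\|_{1,q})\|\vt\|_{1,q'}\\
+L(\|\et^n\|_{1,q}+\|\et^{n-1}\|_{1,q})\|\vt\|_r
\end{multline*}
for all $\vt\in\Vt_h$ and $1\le n\le N$. Then, for $h\le h_0$,
\[
\|\et\|_{\ell^p(W^{1,q})}\le C\|f\|_{\ell^p}.
\]
The constants $C$ and $h_0$ depend only on $\kappa,p,q,r,L,T$ and $\bA$.
\end{theorem}

\begin{proof}
For functionals on $\Vt_h$, the supremum in the dual norm is taken over $\Vt_h$. In Steps 1 and 2, $C$ depends only on $\kappa$, $p$ and $q$.

\textbf{Step 1: A localized problem.} Let $M\ge1$, $\ell=Mh\le1$ and $\Lambda=\ell^{-2}$. By Lemma~\ref{lem:korn}, the form $B=\Lambda(\cdot,\cdot)+a^n$ is bounded and coercive on $\Vt_h$ in the norm of $W^{1,2}_\Lambda$. We claim that the solution $\wt\in\Vt_h$ of $B(\wt,\cdot)=F$ satisfies
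\begin{equation}\label{eq:local}
\|\wt\|_{W_\Lambda^{1,q}}\le CM^{1-2/q}\|F\|_{W_\Lambda^{-1,q}}.
\end{equation}
Write $D\vt=|\nG\vt|+\Lambda^{1/2}|\vt|$. By the Hahn-Banach theorem there is $G\ge0$ with $|F(\vt)|\le(G,D\vt)$ and $\|G\|_q\le C\|F\|_{W_\Lambda^{-1,q}}$.

We use exponential weights in the manner of Combes and Thomas \cite{CT}. Let $\omega(x)=\exp(-\nu|x-x_0|/\ell)$ with $x_0\in\Gamma$ and $0<\nu\le1$. Define $\hat\wt,\vt\in\Vt_h$ by multiplying the degrees of freedom of $\wt$ by $\omega(m_E)$ and by $\omega(m_E)^2$, respectively. On one triangle, or on two adjacent ones, let $\omega_*$ be any value of $\omega$. There, $\omega_*\wt$ and $\omega_*^{-1}\vt$ differ from $\hat\wt$ by at most $C\nu(h/\ell)\|\hat\wt\|_{L^2}$ in $L^2$, and hence by at most $C\nu\Lambda^{1/2}\|\hat\wt\|_{L^2}$ in $W_\Lambda^{1,2}$. Summing the element and edge contributions to $B$, we obtain
\[
B(\hat\wt,\hat\wt)-C\nu\|D\hat\wt\|_2^2\le B(\wt,\vt)=F(\vt)\le C\|\omega G\|_2\|D\hat\wt\|_2 .
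\]
For a fixed small $\nu$ this gives $\|\omega D\wt\|_2\le C\|\omega G\|_2$.

Now let $x_0$ run through a maximal $\ell$-separated set $\{x_i\}\subset\Gamma$, with weights $\omega_i$ and balls $B_i$ of radius $\ell$. Then $\int_\Gamma\omega_i\le C\ell^2$ and $\sum_i\omega_i\le C$. An inverse estimate and H\"older's inequality yield
\[
\|D\wt\|_{L^q(B_i)}\le Ch^{2/q-1}\|\omega_iG\|_2\le C(\ell/h)^{1-2/q}\Big(\int_\Gamma\omega_iG^q\Big)^{1/q}.
\]
Summing the $q$-th powers proves \eqref{eq:local}.

\textbf{Step 2: An approximate inverse.} Suppose that the coefficients and $\lambda$ are as in Lemma~\ref{lem:semi}, with $\lambda$ large enough for the remark after \eqref{eq:mult}. For sequences in $\Vt_h$ that start from zero, define $(\mathcal L\yt)^n=(m^n(d_t+\lambda)\yt^n,\cdot)+a^n(\yt^n,\cdot)$. We show that, for small $h$,
\begin{equation}\label{eq:Linv}
\|\yt\|_{\ell^p(W_\lambda^{1,q})}\le C_0\|\mathcal L\yt\|_*,\qquad\|\cdot\|_*=\|\cdot\|_{\ell^p(W_\lambda^{-1,q})},
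\end{equation}
with $C_0=C_0(\kappa,p,q)$. Once $M$ is fixed, $h$ will be so small that $\lambda\le\tau^{-1}\le\Lambda$.

Given functionals $F^n$, let $\wt^n$ be the solutions from Step 1, and let $\wt^0=0$. Then
\[
\mathcal L\wt=F-\gt,\qquad\gt^n=\Lambda\wt^n-m^n(d_t+\lambda)\wt^n .
\]
For $\vt\in W^{1,q'}(\Gamma)$ we have
\[
\Lambda(\wt^n,\vt)=\Lambda(\wt^n,\vt-\Pi_h\vt)+F^n(\Pi_h\vt)-a^n(\wt^n,\Pi_h\vt).
\]
By \eqref{eq:local} and Lemma~\ref{lem:int}, the norm of $\Lambda\wt^n$ in $W_\lambda^{-1,q}(\Gamma)$ is therefore at most $CM\|F^n\|_{W_\lambda^{-1,q}}$. Since $\lambda\le\tau^{-1}\le\Lambda$, this bound and \eqref{eq:local} give
\[
\|\gt\|_{\ell^p(W_\lambda^{-1,q}(\Gamma))}\le CM\|F\|_*,\qquad h\|\gt\|_{\ell^p(L^q)}\le CM^{-2/q}\|F\|_* .
\]
Let $\zt$ be given by Lemma~\ref{lem:semi}. We compare $\mathcal L\Pi_h\zt$ with $\gt$ by Lemmas~\ref{lem:int} and~\ref{lem:noncon}, using $(\tau^{-1}+\lambda)h^2\le Ch$ for the mass term:
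\begin{align*}
\|\mathcal L(\wt+\Pi_h\zt)-F\|_*&\le Ch\|\zt\|_{\ell^p(W^{2,q})}+CLh\|\zt\|_{\ell^p(W^{1,q})}\\
&\le C(M^{-2/q}+LMh)\|F\|_* .
\end{align*}
Choose $M=M(\kappa,p,q)$, and then $h$, such that the last factor is at most $1/2$. As $\|\wt+\Pi_h\zt\|_{\ell^p(W_\lambda^{1,q})}\le CM\|F\|_*$, iteration gives a solution of $\mathcal L\yt=F$ of norm at most $2CM\|F\|_*$. The operator $\mathcal L$ acts between spaces of the same finite dimension, so \eqref{eq:Linv} follows.

\textbf{Step 3: Perturbation.} Let $C_0$ belong to $\kappa/2$, and put $\eta=\min(\kappa/2,1/(16C_0))$. We replace $\bA$ by a smooth $\kappa/2$-elliptic field at uniform distance at most $\eta$. The hypothesis then holds with $2\eta$. For $\lambda\tau\le1$ let $\vartheta=(1+\lambda\tau)^{-1}$ and $\yt^n=\vartheta^n\et^n$. Then
\[
(\mathcal L\yt)^n=\vartheta^{n-1}\big[(m^nd_t\et^n,\cdot)+a^n(\et^n,\cdot)\big]-\lambda\tau a^n(\yt^n,\cdot),
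\]
and \eqref{eq:sob} gives
\[
\|\mathcal L\yt\|_*\le\|f\|_{\ell^p}+\big(4\eta+CL\lambda^{-(1/r-1/q^\#)}+C\lambda\tau\big)\|\yt\|_{\ell^p(W^{1,q}_\lambda)}.
\]
For large $\lambda$ and then small $h$, the bracket is at most $1/(2C_0)$. The claim follows from \eqref{eq:Linv} and $\vartheta^N\ge\exp(-\lambda T)$.
\end{proof}

\subsection{Transport and consistency errors}\label{sec:cons}
Let $(\ut,\ct)$ be a strong solution on $[0,T]$. Fix $6<q<\infty$ and put $Q=2q$. From now on constants may depend on $q$, $T$, the data and the solution, but not on $h$, $\tau$ or $N$, and $h$ is sufficiently small. Let $\bar\ct^n$ consist of the means of $\ct(t_n)$ over the cells $K^l$, and set
\[
\Ut^n=\Pi_h\ut(t_n),\qquad\et^n=\ut_h^n-\Ut^n,\qquad\theta^n=\ct_h^n-\bar\ct^n .
\]
Thus $\et^0=0$ and $\theta^0=0$. The functions $\ut$ and $\ct$ are $C^{1/2}$ in space-time, and $\ut(t)$ is bounded in $C^{1,1/2}$. Hence
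\begin{multline}\label{eq:interr}
h^{-1}\|\ut(t_n)-\Ut^n\|_\infty+\|\ut(t_n)-\Ut^n\|_{1,\infty}\\
+|\Ut^n|_{J,\infty}+\|\ct(t_n)-\bar\ct^n\|_\infty\le Ch^{1/2}.
\end{multline}
The numbers
\[
\mu_n=1+\tau^{-1/Q}\big(\|\ut\|_{\bE_Q(I_n)}+\|\ct\|_{W^{1,Q}(\Gamma\times I_n)}\big)
\]
satisfy $\|\mu\|_{\ell^Q}\le C$. Let $o_K^n$ be the oscillation of $\ct$ on $K^l\times I_n$. By \eqref{eq:timeinc} and Morrey's inequality on these cells,
\begin{equation}\label{eq:mu}
\max_{t\in I_n}\|\ut(t)-\ut(t_n)\|_{1,Q}\le Ch^{1/2}\mu_n,\qquad\|o^n\|_Q\le Ch\mu_n .
\end{equation}
In the next two lemmas we assume
\begin{equation}\label{eq:boot}
\|\et^n\|_{1,\infty}\le1\qquad\text{for }0\le n<N .
\end{equation}
This assumption is verified by induction in Section~\ref{sec:main}.

\begin{lemma}[Transport error estimate]\label{lem:transport}
Assume \eqref{eq:boot} and $t_{N-1}\le T$. For $n<N$ and $k\in\{2,Q\}$ we have $C^{-1}\le H_h^n\le C$ and
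\[
\|\theta^n\|_k^2\le C\Big(h+\sum_{j=1}^n\tau\|\et^j\|_{1,k}^2\Big).
\]
\end{lemma}
\begin{proof}
\textbf{Pointwise bounds.} We have $|\Phi_{K,E}|\le Ch$ and $\sum_E\Phi_{K,E}=|K|\tr\eps_h(\ut_h^n)=O(|K|)$. Evaluating \eqref{eq:upw} in the cells where $\hat c$ is extremal gives
\[
(1+C\tau)^{-1}\min c_h^{n-1}\le\hat c\le(1-C\tau)^{-1}\max c_h^{n-1}.
\]
This proves the bounds for $H_h^n$. It also shows that $\psi_h=(\hat A-A_h^n)/\tau$ satisfies $0\le\psi_h\le C$.

\textbf{Error equation.} We treat $c=A$ and write $\theta$ for the corresponding component. For $c=H$ one sets $\psi=\psi_h=0$. Let $c_E$ be the mean of $c$ over $E^l\times I_n$, let $\bar\psi_K$ be the mean of $\psi$ over $K^l\times I_n$, and let $\Psi_{K,E}=\tau^{-1}\int_{I_n}\int_{E^l}\ut\cdot\nt^K_{E^l}$. Integration of \eqref{eq:model} over $K^l\times I_n$ gives
\[
|K|d_t\bar c_K^n+\sum_E\Phi_{K,E}c_E=-|K|(\bar\psi_K+R_K),
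\]
where
\begin{align*}
|K|R_K={}&\sum_E(\Psi_{K,E}-\Phi_{K,E})(c_E-\bar c^n_K)+\bar c_K^n\sum_E(\Psi_{K,E}-\Phi_{K,E})\\
&+O(h^{3/2}o_K^n+h^3).
\end{align*}
The last term comes from replacing the mean flux of $c\ut$ by $\Psi_{K,E}c_E$, and $|K^l|$ by $|K|$. In the first sum, $|\Psi_{K,E}-\Phi_{K,E}|\le Ch(h^{1/2}+\max_K|\et^n|)$. The second sum equals $\tau^{-1}\int_{I_n}\int_{K^l}\dG\ut-|K|\tr\eps_h(\ut_h^n)$. From \eqref{eq:interr}, \eqref{eq:mu} and Lemma~\ref{lem:korn} we obtain
\begin{equation}\label{eq:R}
\|R\|_k\le C\mu_n(h^{1/2}+\|\et^n\|_{1,k}).
\end{equation}
Here the product $|\et^n|o^n$ is estimated in $L^4\times L^4$ if $k=2$, and in $L^\infty\times L^Q$ if $k=Q$. Subtracting from the scheme gives
\begin{equation}\label{eq:theta}
|K|d_t\theta_K^n+\sum_E\Phi_{K,E}(\theta^n_{\mathrm{up}(E)}+\rho_E)=|K|(R_K+\bar\psi_K-\psi_{h,K}),
\end{equation}
where $\rho_E=(\bar c^n+\tau\psi_h)_{\mathrm{up}(E)}-c_E$ satisfies $|\rho_E|\le o^n_{\mathrm{up}(E)}+Ch$.

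\textbf{Estimate in $L^k$.} Let $\phi(s)=|s|^k$ and $y_n=\|\theta^n\|_{L^k(\Gamma_h)}$. We multiply \eqref{eq:theta} by $\phi'(\theta_K^n)$ and sum over $K$. If $a$ and $b$ are the upwind and downwind values of $\theta^n$ at an edge, then
\[
a(\phi'(a)-\phi'(b))=(k-1)(|a|^k-|b|^k)+\big[\phi(a)-\phi(b)-\phi'(b)(a-b)\big].
\]
After multiplication by $|\Phi_{K,E}|$ and summation, the first term becomes $(k-1)\int_{\Gamma_h}|\theta^n|^k\tr\eps_h(\ut_h^n)=O(y_n^k)$. The bracket is at least $C^{-1}(|a|+|b|)^{k-2}(a-b)^2$. It absorbs $\rho_E(\phi'(a)-\phi'(b))$ up to $C\rho_E^2(|a|+|b|)^{k-2}$. By \eqref{eq:mu}, these remainders contribute at most $Ch\mu_n^2y_n^{k-2}$.

If $\psi_{h,K}>0$, then $A_K^n=1$ and $\theta_K^n\ge0$, so the term with $\psi_h$ can be dropped. If $\bar\psi_K>0$, then $A=1$ somewhere in $K^l\times I_n$, and thus $\theta_K^n\le1-\bar A_K^n\le o_K^n$. The term with $\bar\psi$ is therefore at most $C(h\mu_n)^{k-1}\le Ch^{k/2}\mu_n^{k-1}$. By convexity of $\phi$,
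\[
d_t(y_n^k)\le C\big(y_n^k+\|R\|_ky_n^{k-1}+h\mu_n^2y_n^{k-2}+h^{k/2}\mu_n^{k-1}\big).
\]
We apply Gronwall's lemma, bound $y_j$ on the right by $\max_{j\le n}y_j$, and use Young's inequality and \eqref{eq:R}. This gives $y_n\le C(h^{1/2}+\sum_{j\le n}\tau\mu_j\|\et^j\|_{1,k})$, which implies the claim.
\end{proof}

To linearize the momentum equation we set $m^n=H(t_{n-1})$ and $\bA=P(\ct)\Sigma'(\eps(\ut))$. By \eqref{eq:ell}, \eqref{eq:boot} and Lemma~\ref{lem:transport}, these coefficients and the weights $\gamma_E^n$ with $n\le N$ satisfy the assumptions of Theorem~\ref{th:dmr}, with $\kappa$ and $L$ independent of $h$ and $N$. The remainder
\[
\mathcal N^n(\xi)=\big\{P(\ct)\big[\Sigma(\eps(\ut)+\xi)-\Sigma(\eps(\ut))\big]-\bA\xi\big\}\big|_{t=t_n}
\]
satisfies $|\mathcal N^n(\xi)|\le C_1|\xi|^2$. We abbreviate $\Theta_{n,k}=h^{1/2}+\|\theta^{n-1}\|_k$.

\begin{lemma}[Consistency error estimate]\label{lem:cons}
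Assume \eqref{eq:boot}, $t_N\le T$ and $1\le n\le N$. For any $\wt\in\Vt_h$, the left-hand side of \eqref{eq:mom}, with $\Ut^n+\wt$ in place of $\ut_h^n$, equals
\begin{equation}\label{eq:res}
\tau^{-1}(H_h^{n-1}(\wt-\et^{n-1}),\vt)+a^n(\wt,\vt)+(\mathcal N^n(\eps(\wt)),\eps(\vt))+G^n(\wt;\vt),
\end{equation}
where, for $2\le k\le Q$,
\[
|G^n(\wt;\vt)|\le C(\mu_n\Theta_{n,k}+h\|\wt\|_{1,k})\|\vt\|_{1,k'}+C(\|\wt\|_k+\|\et^{n-1}\|_k)\|\vt\|_{k'}.
\]
\end{lemma}
\begin{proof}
We write $\approx$ for equality up to terms that obey the stated bound. Test the exact momentum equation with $\vt$, apply Lemma~\ref{lem:noncon}, and average over $I_n$. The means of $\|\sigma\|_{1,Q}$ and $\|\partial_t\ut\|_Q$ over $I_n$ are at most $C\mu_n$. By \eqref{eq:interr}, $d_t\Ut^n$ differs from the mean of $\partial_t\ut$ by $O(h^{1/2})$. With \eqref{eq:mu} and the H\"older continuity of $\ut$ and $\ct$ we get
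\begin{equation}\label{eq:exact}
(m^nd_t\Ut^n,\vt)+(\sigma(t_n),\eps(\vt))+s^n(\Ut^n,\vt)-(\bt(\cdot,t,\ct,\ut)|_{t=t_{n-1}},\vt)\approx0
\end{equation}
and $\|d_t\Ut^n\|_Q\le C\mu_n$. We compare this with the terms of \eqref{eq:mom}.

\textbf{Mass and force terms.} By \eqref{eq:lift}, passing from $\Gamma_h$ to $\Gamma$ in the mass term produces a factor $h^2$, and $h^2/\tau\le Ch$. The term with $\beta$ is $\approx0$. The same holds for the difference of the force terms, because their arguments are bounded. Moreover, with $1/r=3/4-1/k$,
\[
|((H_h^{n-1}-m^n)d_t\Ut^n,\vt)|\le C\Theta_{n,k}\|d_t\Ut^n\|_4\|\vt\|_r\le C\mu_n\Theta_{n,k}\|\vt\|_{1,k'} .
\]

\textbf{Stress term.} The function $\Sigma$ is bounded and globally Lipschitz, and $|\Sigma_h-\Sigma|\le Ch$. By \eqref{eq:lift} and \eqref{eq:interr}, the discrete stress therefore equals
\[
\sigma(t_n)+\bA^n\eps(\wt)+\mathcal N^n(\eps(\wt))+O\big(h^{1/2}+|\theta^{n-1}|+h|\wt|+h|\nG\wt|\big).
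\]
It is bounded, so replacing $\eps_h(\vt)$ by $\eps(\vt)$ and $\Gamma_h$ by $\Gamma$ costs at most $Ch\|\vt\|_{1,k'}$. Subtracting \eqref{eq:exact} proves the lemma.
\end{proof}

\subsection{Error estimate for the coupled system}\label{sec:main}
\begin{theorem}[Error estimate]\label{th:main}
Let $(\ut,\ct)$ be a strong solution on $[0,T]$ and let $6<q<\infty$. There are $C,h_0>0$ such that, for $h\le h_0$,
\begin{align*}
\Big(\sum_{t_n\le T}\tau\|\ut(t_n)-\ut_h^n\|_{1,q}^q\Big)^{1/q}+\max_{t_n\le T}\|\ct(t_n)-\ct_h^n\|_q&\le Ch^{1/2},\\
\max_{t_n\le T}\big(\|\ut(t_n)-\ut_h^n\|_{1,\infty}+\|\ct(t_n)-\ct_h^n\|_\infty\big)&\le Ch^{1/2-3/q}.
\end{align*}
\end{theorem}
\begin{proof}
Let $\eta$ be admissible in Theorem~\ref{th:dmr} for both exponent pairs $(2,Q)$ and $(q,q)$, and so small that $a^n(\vt,\vt)+\|\vt\|_2^2\ge4\eta\|\vt\|^2_{1,2}$ on $\Vt_h$. Put $\delta=\min(1,\eta/(2C_1))$. We prove by induction that $\|\et^n\|_{1,\infty}\le\delta$ whenever $t_n\le T$. Assume that this holds for $n<N$, where $t_N\le T$.

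\textbf{Truncation.} In \eqref{eq:res} with $n=N$, replace $\mathcal N^N(\xi)$ by $\min(1,\delta/|\xi|)\mathcal N^N(\xi)$, which is bounded by $\eta|\xi|/2$. For small $h$ the resulting operator is continuous and coercive in $\wt$, so it has a zero by Brouwer's theorem. Until the last step we call this zero $\et^N$. For $1\le n\le N$ and $k\in\{2,q,Q\}$, Lemma~\ref{lem:cons} then gives
\begin{multline}\label{eq:err}
|(H_h^{n-1}d_t\et^n,\vt)+a^n(\et^n,\vt)|\le(C\mu_n\Theta_{n,k}+\eta\|\et^n\|_{1,k})\|\vt\|_{1,k'}\\
+C(\|\et^n\|_k+\|\et^{n-1}\|_k)\|\vt\|_{k'}.
\end{multline}

\textbf{Step 1: Energy estimate.} We take $k=2$ and $\vt=\et^n$. With $\mathcal E_n=\frac12(H_h^{n-1},|\et^n|^2)$ and $\mathcal E_0=0$,
\[
(H_h^{n-1}d_t\et^n,\et^n)\ge d_t\mathcal E_n-\tfrac12(d_tH_h^{n-1},|\et^{n-1}|^2),
\]
where the last term is absent for $n=1$. For $\wt\in\Vt_h$ let $\varphi_K=|K|^{-1}\int_{K^l}|\Pt\wt|^2$. As $|\wt(m_E)|$ is the same on both sides of $E$, the scheme \eqref{eq:upw} implies
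\[
|(d_tH_h^{n-1},|\wt|^2)|\le Ch\sum_E|\varphi_{K^+}-\varphi_{K^-}|\le C\|\wt\|_2\|\wt\|_{1,2}.
\]
Young's inequality and Gronwall's lemma yield
\[
\sum_{j\le n}\tau\|\et^j\|_{1,2}^2\le C\sum_{j\le n}\tau\mu_j^2\Theta_{j,2}^2,\qquad n\le N.
\]
By Lemma~\ref{lem:transport}, $\Theta_{j,2}^2\le C(h+\sum_{i<j}\tau\|\et^i\|^2_{1,2})$. Since $\|\mu\|_{\ell^2}\le C$, a second application of Gronwall's lemma gives $\|\et\|_{\ell^2(W^{1,2})}+\max_{n\le N}\Theta_{n,2}\le Ch^{1/2}$.

Next we take $\vt=d_t\et^n$ in \eqref{eq:err} and use $\tau\|d_t\et^n\|_{1,2}\le\|\et^n\|_{1,2}+\|\et^{n-1}\|_{1,2}$. This gives
\begin{equation}\label{eq:dte}
h^{1/2}\|d_t\et^n\|_2\le C(\|\et^n\|_{1,2}+\|\et^{n-1}\|_{1,2}+h^{1/2}\mu_n),
\end{equation}
and in particular $\|d_t\et\|_{\ell^2(L^2)}\le C$.

\textbf{Step 2: Higher integrability in space.} Replacing $H_h^{n-1}$ by $m^n$ in \eqref{eq:err} produces the term
\begin{equation}\label{eq:rough}
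|((H_h^{n-1}-m^n)d_t\et^n,\vt)|\le C\Theta_{n,Q}\|d_t\et^n\|_2\|\vt\|_{Q^\#}.
\end{equation}
We use $\|\vt\|_{Q^\#}\le C\|\vt\|_{1,Q'}$ and apply Theorem~\ref{th:dmr} with the exponents $(2,Q)$ and $r=Q'$:
\[
\sum_{j\le n}\tau\|\et^j\|_{1,Q}^2\le C\sum_{j\le n}\tau(\mu_j+\|d_t\et^j\|_2)^2\Theta_{j,Q}^2,\qquad n\le N.
\]
By Step 1 the weights on the right have a bounded sum. Lemma~\ref{lem:transport} and Gronwall's lemma give $\max_{n\le N}\Theta_{n,Q}\le Ch^{1/2}$.

\textbf{Step 3: Higher integrability in time.} By Step 2 and \eqref{eq:dte}, the right-hand side of \eqref{eq:rough} is at most
\[
C(\|\et^n\|_{1,q}+\|\et^{n-1}\|_{1,q}+h^{1/2}\mu_n)\|\vt\|_{Q^\#}.
\]
Since $q'<Q^\#<q^\#$, Theorem~\ref{th:dmr} applies with the exponents $(q,q)$, with $r=Q^\#$ and with $f_n=Ch^{1/2}\mu_n$. Together with an inverse estimate it gives
\[
\|\et\|_{\ell^q(W^{1,q})}\le Ch^{1/2},\qquad\|\et^N\|_{1,\infty}\le Ch^{-2/q}\tau^{-1/q}h^{1/2}\le Ch^{1/2-3/q}.
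\]

\textbf{Conclusion.} No constant depends on $N$, and $q>6$. Hence $\|\et^N\|_{1,\infty}\le\delta$ for $h\le h_0$, and the truncation is inactive. So $\Ut^N+\et^N$ solves \eqref{eq:mom} and equals $\ut_h^N$ by uniqueness. This completes the induction. Lemma~\ref{lem:transport} and Step 2 now give $\|\theta^n\|_Q\le Ch^{1/2}$ for all $t_n\le T$, and thus $\|\theta^n\|_\infty\le Ch^{1/2-1/q}$. The theorem follows from \eqref{eq:interr}.
\end{proof}

\section{Singularities of the strain rate}\label{sec:sing}
We first show that the method identifies the time $T^*$, and then that this time can be finite.

\subsection{Behavior under mesh refinement}
\begin{theorem}[Detection of the first singularity]\label{th:detect}
For every $T>0$,
\[
\lim_{h\to0}\,\max_{t_n\le T}\|\eps_h(\ut_h^n)\|_{L^\infty(\Gamma_h)}=
\begin{cases}
\max_{t\le T}\|\eps(\ut(t))\|_\infty<\infty&\text{if }T<T^*,\\
\infty&\text{if }T\ge T^*.
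\end{cases}
\]
\end{theorem}
\begin{proof}
The first case follows from Theorem~\ref{th:main}, \eqref{eq:lift} and the continuity of $\eps(\ut)$. In the second case the lower limit is therefore at least $\sup_{t<T^*}\|\eps(\ut(t))\|_\infty$, which is infinite by Theorem~\ref{th:exist}.
\end{proof}

\subsection{A singular solution on the sphere}
Under strong compression the stress saturates and acts like a gas pressure, so that a compression wave can break. For scalar equations with saturating dissipation such breakdown was shown in \cite{GKR}. We unfold the singularity by a change of variables, in the spirit of \cite{Alinhac}. A remainder is absorbed into the force, an idea used for other fluid equations, for example in \cite{CMZ}.

\begin{theorem}[Finite-time singularity]\label{th:blowup}
Let $\Gamma$ be the unit sphere, and let $P^*,C^*,\Delta_{\min}>0$ and $\mathsf e\ge1$ be arbitrary. There are $C^\infty$ initial data and a force $\bt=\bt(x,t)\in C^\infty(\Gamma\times[0,\infty))$ for which $T^*<\infty$. The functions $\ut$, $H$ and $A$ are continuous up to $T^*$, with $\frac14\le H=A\le\frac34$, while $\min_\Gamma\dG\ut(t)\to-\infty$ as $t\to T^*$.
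\end{theorem}
\begin{proof}
We construct a solution for $t<0$ that becomes singular on the equator at $t=0$. Let $x$ be the latitude, and let $\ut$ and $\bt$ be meridional, with components $v(x,t)$ and $f(x,t)$. Take $A=H<1$ and $\psi=0$. The function $p(H)=P(H,H)$ satisfies $p',p''>0$. The strain rate is diagonal, with entries $\eps_1=v_x$ and $\eps_2=-v\tan x$. If $S_1,S_2$ are the diagonal entries of $\Sigma$, then \eqref{eq:model} reads
\begin{equation}\label{eq:axi}
\begin{aligned}
Hv_t-(pS_1)_x+p(S_1-S_2)\tan x&=f,\\
(H\cos x)_t+(Hv\cos x)_x&=0 .
\end{aligned}
\end{equation}

\textbf{Step 1: The velocity as a coordinate.} Write $x=X(v,t)$ with $J=X_v<0$, and regard $H$ as a function of $(v,t)$. With $a=1+\mathsf e^{-2}$ and $a'=1-\mathsf e^{-2}$, we have $\eps_1=1/J$ and
\[
S_1=-\frac{a+a'J\eps_2}{2W}-\frac12,\qquad S_2=-\frac{a'+aJ\eps_2}{2W}-\frac12,
\]
where $W^2=a+2a'J\eps_2+J^2(\Delta_{\min}^2+a\eps_2^2)$ and $W>0$. These expressions are analytic in $(v,X,J)$ near $0$. The term linear in $J$ cancels in $S_1$, so that $S_1=-s_0+J^2\tilde S$, with $s_0=(1+\sqrt a)/2$ and $\tilde S$ analytic. After multiplication by $J$, system \eqref{eq:axi} becomes
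\begin{align}
-HX_t+s_0p'(H)H_v+J\,G(v,X,H,H_v,J,J_v)&=Jf,\label{eq:h1}\\
(v-X_t)H_v+H+J(H_t-Hv\tan X)&=0,\label{eq:h2}
\end{align}
with an analytic function $G$.

\textbf{Step 2: A formal solution with $f=0$.} For $J=0$ these equations are solved by
\[
X_t=w(v,H):=\tfrac12\big(v+\sqrt{v^2+4s_0p'(H)}\big),\qquad H_v=H/(w-v).
\]
At $v=0$ and $H=\frac12$, their Jacobian with respect to $(X_t,H_v)$ is $HX_t+s_0p'H_v>0$. By the implicit function theorem they can be written as
\begin{equation}\label{eq:gours}
X_t=w+JF_1,\qquad H_v=\frac H{w-v}+JF_2,
\end{equation}
where $F_1$ and $F_2$ are analytic in $(v,X,H-\frac12,J,J_v,H_t)$ near $0$.

We consider pairs of formal power series with $X(v,0)=-v^3$ and $H(0,t)=\frac12$. Give $v$ the weight $1$ and $t$ the weight $2$, and call the least weight of a monomial in a series its order. All six arguments of $F_1,F_2$ have positive order, and $J$ has order at least $2$. Integrating the first equation of \eqref{eq:gours} in $t$ and the second in $v$ defines a map on these pairs. Suppose that two pairs differ by order at least $j+1$ in $X$ and at least $j$ in $H$. Then the differences of $J$, $J_v$ and $H_t$ have orders at least $j$, $j-1$ and $j-2$. Because of the factor $J$, the right-hand sides of \eqref{eq:gours} differ by order at least $j$. The images therefore differ by orders at least $j+2$ and $j+1$. Hence the iteration converges to a formal solution. It satisfies
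\[
k:=J_t(0,0)=(w_v+w_HH_v)(0,0)\ge\tfrac12 .
\]

\textbf{Step 3: A local solution.} By Borel's lemma there is a smooth function $X$ with this Taylor series. Equation \eqref{eq:h2} is linear in $H$, and the line $v=0$ is noncharacteristic because $X_t(0,0)>0$. Let $H$ be its smooth solution near the origin with $H(0,t)=\frac12$. These data determine the Taylor series of $H$, which is thus the formal one. Consequently the left-hand side of \eqref{eq:h1} vanishes to infinite order at the origin. We define $f$ by \eqref{eq:h1}.

For $t\le0$ near the origin,
\[
J=kt-3v^2+O(|v|^3+|tv|+t^2)\le-\tfrac14(|t|+v^2).
\]
So $X(\cdot,t)$ is strictly decreasing. For small $r$ it has a continuous inverse $v(x,t)$ on $R=[-r,r]\times[-r,0]$, which is smooth except at the origin. Every derivative of $f$ with respect to $(x,t)$ is a smooth function of $(v,t)$ that vanishes to infinite order, divided by a power of $J$. It therefore tends to zero at the origin, and $f\in C^\infty(R)$. Along $v=0$ we have $\dG\ut=1/J\to-\infty$ as $t\to0$.

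\textbf{Step 4: Extension to the sphere.} By \eqref{eq:axi} there is $Z\in C^1(R)$, smooth except at the origin, with $Z_x=H\cos x$, $Z_t=-Hv\cos x$ and $Z(0,0)=0$. Let $\chi(x)$ be a smooth cut-off function, equal to $1$ for $|x|\le r/2$, supported in $|x|<r$, with $0\le\chi\le1$ and $|\chi'|\le C/r$. Set $\tilde Z=\chi Z+\frac12(1-\chi)\sin x$, and redefine $H=\tilde Z_x/\cos x$ and $v=-\tilde Z_t/\tilde Z_x$. On $R$ we have $Z-\frac12\sin x=o(r)$ as $r\to0$, so that $\frac14\le H\le\frac34$ for small $r$.

The transport equation now holds on the whole sphere. Nothing has changed for $|x|\le r/2$, and $(v,H)=(0,\frac12)$ for $|x|\ge r$. The force defined by \eqref{eq:axi} is therefore smooth on $\Gamma\times[-r,0]$, and we extend it smoothly to later times. After a shift in time, uniqueness gives $T^*=r$.
\end{proof}

\appendix
\section{Appendix}
\subsection{Linear estimates and proof of Lemma~\ref{lem:semi}}\label{app:lin}
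A coefficient belongs to $VMO_x$ if its mean oscillation in $x$ over balls of radius $\rho$, averaged over time intervals of length $\rho^2$, tends to zero uniformly as $\rho\to0$. We use the following theorem of Dong and Kim \cite[Theorem 5.2 and Section 8]{DK}. Let $1<p,q<\infty$. Consider a second order system $\mathcal D=\partial_t+\lambda-a^{ij}\partial_{ij}+\dots$ on $\mathbb R^2$ with bounded measurable coefficients, whose leading coefficients belong to $VMO_x$ and satisfy the Legendre-Hadamard condition. For $\lambda\ge\lambda_0$ and $\gt\in L^p(0,T;L^q)$, the problem $\mathcal D\yt=\gt$, $\yt(0)=0$ has a unique solution, and
\begin{equation}\label{eq:DK}
\|\partial_t\yt\|_{L^pL^q}+\|\yt\|_{L^pW^{2,q}}+\lambda^{1/2}\|\yt\|_{L^pW_\lambda^{1,q}}\le C\|\gt\|_{L^pL^q}.
\end{equation}
The constant $C$ depends only on $p$, $q$ and the ellipticity bounds. The $VMO_x$ modulus and the bounds for the lower order coefficients enter only through $\lambda_0$, and neither constant depends on $T$.

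The principal part $\bB:\nG\eps(\cdot)$ with a $\kappa$-elliptic $\bB$ satisfies the Legendre-Hadamard condition. The theorem carries over to $\Gamma$ by means of a fixed finite atlas and partition of unity, because the commutators are of first order and are absorbed by increasing $\lambda_0$. On bounded time intervals one may take $\lambda=0$, at the price of a factor $\exp(\lambda_0T)$.

\begin{proof}[Proof of Lemma~\ref{lem:semi}]
\textbf{Continuous time.} Let $m$ and $\bA$ be piecewise constant in time, with the bounds of the lemma, and let $\mathcal D=\partial_t+\lambda-m^{-1}\dG(\bA\eps(\cdot))$. Since $W^{1,4}\subset C^{1/2}$, estimate \eqref{eq:DK} applies. We claim that also
\begin{equation}\label{eq:neg}
\|\yt\|_{L^pW_\lambda^{1,q}}\le C\|\mathcal D\yt\|_{L^pW_\lambda^{-1,q}} .
\end{equation}
Let $\gt$ have norm one in $L^pW_\lambda^{-1,q}$. By the Hahn-Banach theorem, $\gt=\sum_{i=1}^3\nabla_i\gt_i+\lambda^{1/2}\gt_0$ with $\|\gt_i\|_{L^pL^q}\le C$. Let $\yt_i=\mathcal D^{-1}\gt_i$ and $\tilde\yt=\sum_i\nabla_i\yt_i+\lambda^{1/2}\yt_0$. By \eqref{eq:DK}, $\|\tilde\yt\|_{L^pW_\lambda^{1,q}}\le C$. The residual is a sum of commutators, and
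\[
|\mathcal D\tilde\yt-\gt|=\Big|\sum_i[\mathcal D,\nabla_i]\yt_i\Big|\le C_L(1+|\nG m|)\sum_i\sum_{j\le2}|\nG^j\yt_i|.
\]
By \eqref{eq:mult}, its norm in $L^pW_\lambda^{-1,q}$ is at most $C_L\lambda^{-1/4}\le\frac12$. Iteration gives a solution that satisfies \eqref{eq:neg}. Solutions in $L^2W^{1,2}$ with zero initial value are unique, by the energy method and the G\aa rding inequality $(\bA\eps(\yt),\eps(\yt/m))\ge C^{-1}\|\yt\|_{1,2}^2-C_L\|\yt\|_2^2$. This proves \eqref{eq:neg}.

\textbf{Discrete time.} For autonomous operators it is known that the implicit Euler method preserves maximal regularity \cite{KLL}. We give a direct argument, based on the classical representation of the resolvent by an exponential waiting time. Let $0=T_0<\dots<T_N$ be random times with independent, exponentially distributed increments of mean $\tau$. Let $\yt$ be the solution with $\yt(0)=0$ that has coefficients $m^n$, $\bA^n$ and right-hand side $\gt^n/m^n$ on $(T_{n-1},T_n)$. Define
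\[
\zt^n=\tau^{-1}\,\mathsf E\int_{T_{n-1}}^{T_n}\yt\,dt ,
\]
where $\mathsf E$ is the expectation. If $\xi$ is exponentially distributed with mean $\tau$, then $\mathsf E\int_0^\xi Y(s)\,ds=\tau\,\mathsf EY(\xi)$ for every deterministic function $Y$ for which the integrals exist. Conditioning on $T_1,\dots,T_{n-1}$ thus shows that $\zt^n=\mathsf E\yt(T_n)$. Integrating the equation over $(T_{n-1},T_n)$ and taking expectations, we find that $\zt$ solves the semidiscrete problem. By Jensen's inequality and \eqref{eq:DK},
\[
\|\zt\|_{\ell^p(W^{2,q})}^p\le\mathsf E\int_0^{T_N}\|\yt\|_{2,q}^p\,dt\le C\sum_n\mathsf E(T_n-T_{n-1})\|\gt^n\|_q^p=C\|\gt\|^p_{\ell^p(L^q)}.
\]
The second estimate follows in the same way from \eqref{eq:neg}.
\end{proof}

\subsection{Proof of Theorem~\ref{th:exist}}\label{app:exist}
A continuation criterion in terms of the strain rate is known for the compressible Navier-Stokes equations \cite{HLX}. Our use of the time derivative in two dimensions is inspired by \cite{NS}.

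\begin{proof}
\textbf{Uniqueness.} By Theorem~\ref{th:main}, any two strong solutions are uniform limits of the same discrete solutions.

\textbf{The tracers.} Let $\vt\in\bE_6(0,T)$ have the flow $X$, and let $D(t)=\int_0^t(\dG\vt)\circ X\,ds$. Along a trajectory, $H\exp D$ is constant. The function $A\exp D$ is nonincreasing, is at most $\exp D$, and decreases only where it equals $\exp D$. The transport equations with velocity $\vt$ therefore have the unique solution
\[
H\circ X=H_0\exp(-D),\qquad\log A\circ X=\min\Big(\log A_0,\min_{s\le t}D(s)\Big)-D(t).
\]
If $|\eps(\vt)|\le B_0$, then $X(t)$ is bi-Lipschitz with constant $\exp(B_0t)$. Hence $H$ and $A$ lie between positive constants, and
\begin{equation}\label{eq:tracer}
\|\nG\ct(t)\|_q\le C\Big(1+\int_0^t\|\vt\|_{2,q}\,ds\Big),\qquad|\partial_t\ct|\le|\vt||\nG\ct|+C.
\end{equation}
The constants depend only on $B_0$, $q$, the data and an upper bound for $T$.

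\textbf{Local existence.} Of the regularity of the data we use only that $\ct_0\in W^{1,q}$ and $\ut_0=\ut_*(0)$, where $\ut_*\in\bE_q$ on some time interval, for all $q$. For small $T\le1$, let $\mathcal B$ be the set of fields $\vt$ with $\vt(0)=\ut_0$,
\[
\|\vt-\ut_*\|_{\bE_6(0,T)}\le1,\qquad\|\vt\|_{\bE_q(0,t)}^q\le C_q\exp(C_qt)
\]
for all $t\le T$ and all integers $q\ge6$. This set is convex and compact in $C([0,T];C^1)$. For $\vt\in\mathcal B$ with tracers $\ct$, the functions $\vt$, $\nG\vt$, $\ct$ and $1/H$ are bounded in a H\"older norm, independently of $\vt$, $T$ and the $C_q$. Let $\ut$ be the solution of the linear problem
\[
H\partial_t\ut-P(\ct)\Sigma'(\eps(\vt)):\nG\eps(\ut)=\Sigma(\eps(\vt))\nG P(\ct)+\bt(x,t,\ct,\vt)
\]
with $\ut(0)=\ut_0$. By \eqref{eq:DK} and \eqref{eq:tracer},
\begin{equation}\label{eq:fix}
\|\ut-\ut_*\|_{\bE_q(0,t)}^q\le C\Big(\|\ut_*\|^q_{\bE_q(0,t)}+t+\int_0^t\|\vt\|_{\bE_q(0,s)}^q\,ds\Big).
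\end{equation}
Thus $\vt\mapsto\ut$ maps $\mathcal B\ni\ut_*$ into itself if $T$ is small and the $C_q$ are large. The map is continuous: along a convergent sequence in $\mathcal B$ the coefficients converge uniformly and the right-hand sides weakly, and the limit problem is uniquely solvable. Schauder's theorem gives a fixed point, which is a strong solution.

For the rest of the proof, suppose that $T^*<\infty$ and $|\eps(\ut)|\le B_0$ on $[0,T^*)$. Then $\ct$, $1/H$ and $\sigma$ are bounded, and $\bA=P(\ct)\Sigma'(\eps(\ut))$ is $\kappa$-elliptic for some $\kappa>0$. All constants below are uniform up to $T^*$.

\textbf{Bound for $\ut$.} The equations give
\[
\tfrac12\tfrac d{dt}(H,|\ut|^2)=(H\eps(\ut)\ut,\ut)-(\sigma,\eps(\ut))+(\bt,\ut)\le C(1+\|\ut\|_2^2).
\]
By Gronwall's lemma and Korn's inequality, $\ut(t)$ is bounded in every $W^{1,q}$, and hence in $L^\infty$.

\textbf{Bound for $\wt=\partial_t\ut$.} Apply a difference quotient in time to the momentum equation and test with the difference quotient of $\ut$. On compact subintervals of $(0,T^*)$, the quotients of $\ut$ and $\ct$ converge in every space-time $L^q$. In the limit we obtain, for almost all $t_0<t$,
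\begin{multline*}
\|\wt(t)\|_2^2+\int_{t_0}^t\|\wt\|_{1,2}^2\le C\|\wt(t_0)\|_2^2\\
+C\int_{t_0}^t\big(1+\|\wt\|_2^2+\|\partial_t\ct\|_2^2+|(\partial_tH,|\wt|^2)|\big).
\end{multline*}
Here $|(\partial_tH,|\wt|^2)|=|(H\ut,\nG|\wt|^2)|\le C\|\wt\|_2\|\wt\|_{1,2}$. We fix $t_0$ and conclude from \eqref{eq:tracer} and Gronwall's lemma that
\begin{equation}\label{eq:w}
\|\wt(t)\|_2^2+\int_{t_0}^t\|\wt\|_{1,2}^2\le C\Big(1+\int_{t_0}^t\|\nG\ct\|_2^2\Big).
\end{equation}

\textbf{Bound for the second derivatives.} The operator $\vt\mapsto\vt-\dG(\bA\eps(\vt))$ is bounded from $W^{1,k}$ to $W^{-1,k}$ for $\frac43\le k\le4$, and it is invertible for $k=2$. By \v Sne\u\i berg's theorem \cite{Sneiberg} on the stability of invertibility in interpolation scales, it is invertible for some $k\in(2,4)$, where $k$ and the bound for the inverse depend only on $\kappa$.

We apply $\nabla_i$ to $\dG\sigma=H\wt-\bt$. The commutator $[\dG,\nabla_i]$ is of first order and $\sigma$ is bounded. Furthermore,
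\[
\nabla_i\sigma=\bA\eps(\nabla_i\ut)+O(|\nG\ct|+|\nG\ut|+|\ut|).
\]
Hence, for almost every $t$,
\begin{equation}\label{eq:meyers}
\|\ut\|_{2,k}\le C(1+\|\wt\|_k+\|\nG\ct\|_k).
\end{equation}

\textbf{Continuation.} By \eqref{eq:tracer}, \eqref{eq:meyers} and \eqref{eq:w}, the function $Y=\|\nG\ct\|_k^2$ satisfies $Y(t)\le C(1+\int_{t_0}^tY)$, so it is bounded. On $(t_0,T^*)$ we therefore have $\wt\in L^\infty L^2\cap L^2W^{1,2}\subset L^rL^k$ with $1/r+1/k=1/2$. By \eqref{eq:meyers}, $\bB=\bA/H$ belongs to $L^r(t_0,T^*;W^{1,k})$. By Morrey's and H\"older's inequalities, its oscillation over a ball of radius $\rho$, averaged over an interval $I$ of length $\rho^2$, is at most
\[
C\rho^{1-2/k-2/r}\|\bB\|_{L^r(I;W^{1,k})}=C\|\bB\|_{L^r(I;W^{1,k})}.
\]
This tends to zero uniformly as $\rho\to0$. As $\bB$ is continuous for $t<T^*$, it belongs to $VMO_x$ on all of $(0,T^*)$. So \eqref{eq:fix} holds with $\vt=\ut$ and $\ut_*=\ut_0$, uniformly for $t<T^*$. Gronwall's lemma gives $\ut\in\bE_q(0,T^*)$ for every $q$, and \eqref{eq:tracer} gives $\ct(T^*)\in W^{1,q}$. Local existence, with the reflection of $\ut$ at $T^*$ as $\ut_*$, now extends the solution beyond $T^*$. This contradicts the maximality of $T^*$.
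\end{proof}

\end{document}
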